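\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bLP}{\beta^*_{\rm LP}}
\newcommand{\bMP}{\beta^*_{\rm MP}}
\newcommand{\bDE}{\beta^*_{\rm DE}}

\begin{document}
\title{Optimal Thresholds of Counter Braids and the Limit of Spatial Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A counter braid (CB) stores $n$ nonnegative flow sizes as $\beta n$ sums taken along a sparse graph. Rosnes and Graell i Amat observed that spatial coupling lowers the threshold of the message passing (MP) decoder of Lu \emph{et al.}, but not to the area threshold, and asked whether another coupling closes the gap. In this paper, we optimize the threshold over all graphs, for flows that exceed their minimum size independently with probability $\epsilon$. For linear programming decoding, we prove that the optimal threshold is exactly $2\epsilon/(1+\epsilon)$. No real measurement matrix does better, and CBs of bounded degree attain this value with linear-time decoding. Sparse binary matrices therefore avoid the logarithmic factor in the Donoho--Tanner threshold of Gaussian matrices, which behaves as $2\epsilon\ln(1/\epsilon)$ for small $\epsilon$. For MP decoding, we prove that no graph avoids this factor. Among all ensembles described by density evolution, we show that the optimal MP threshold is $(6/\pi^2+o(1))\,\epsilon\ln(1/\epsilon)$ and that a coupled protograph chain attains it. Finally, we deduce a negative answer to the question above: there are parameters, including those simulated by Rosnes and Graell i Amat, for which no coupling reaches the area threshold.
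\end{abstract}

\section{Introduction}

A router that counts the packets of every flow needs fast memory, and such memory is scarce. The counter braid (CB) of Lu \emph{et al.} \cite{lu07,lu08,lu08b} saves memory by letting flows share counters. Each packet increments a few counters, and the individual flow sizes are computed afterwards. The decoder proposed in \cite{lu08} is a message passing (MP) algorithm that alternates between upper and lower bounds on the flow sizes. It needs no knowledge of their distribution beyond the minimum size.

Decoding one layer of a CB is a compressed sensing (CS) problem for a nonnegative signal and a sparse binary matrix. Let $\epsilon$ be the fraction of flows above the minimum size, and let $\beta$ be the number of counters per flow. The ensembles of \cite{lu08b} achieve $\beta=\sqrt\epsilon$ and, for small $\epsilon$, $\beta\approx2.08\,\epsilon\ln(1/\epsilon)$. The usual benchmark is the threshold of Donoho and Tanner for Gaussian matrices under linear programming (LP) decoding, which is asymptotic to $2\epsilon\ln(1/\epsilon)$ \cite{dt09,dt10}. Guarantees based on expander graphs have the same order \cite{ber08,cha10,kha11}. Dense Vandermonde matrices need only about $2\epsilon$ measurements per entry \cite{dt05}, but a counter cannot apply such weights.

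Spatial coupling brings iterative decoding to the optimal threshold in many systems \cite{len10,kud11,yed14}. Rosnes and Graell i Amat \cite{ros16} applied it to CBs and made two numerical observations. In the sparse regime, coupled CBs beat the Donoho--Tanner threshold. Yet their MP threshold does not saturate to the area threshold. The authors left open whether a different coupling would make it saturate. Other work on coupled or sparse measurements obtains small $\beta$ with decoders that use more than nonnegativity, such as the prior of the signal \cite{djm13,tan24}, its discreteness \cite{hah22}, or coincidences between measurements \cite{zha12}. To our knowledge, the best threshold that MP or LP decoding can reach on a CB has remained unknown, even in order of magnitude.

In this paper, we optimize over all graphs and prove three results.
\begin{enumerate}
\item The optimal LP threshold is
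\[
\beta_0(\epsilon)\triangleq\frac{2\epsilon}{1+\epsilon}
\]
for every $\epsilon$. The converse holds for all real matrices, and the value is attained by CBs of bounded degree that are decodable in linear time (Theorem~\ref{th:lp}).
\item On every graph, the MP decoder needs
\[
\beta\ge\Bigl(\frac{1}{4\ln2}-o(1)\Bigr)\epsilon\ln\frac1\epsilon
\]
as $\epsilon\to0$, and also $\beta\ge\beta_0(\epsilon)$ (Theorem~\ref{th:mp}). Hence the gap between MP and LP decoding is unbounded, whatever the coupling.
\item Over all ensembles described by density evolution (DE), the optimal MP threshold is
\[
\Bigl(\frac{6}{\pi^2}+o(1)\Bigr)\epsilon\ln\frac1\epsilon ,
\]
and a coupled chain attains it (Theorem~\ref{th:de}). This is below the Donoho--Tanner threshold by a factor of $\pi^2/3$.
\end{enumerate}
The question of \cite{ros16} is then answered in Corollary~\ref{cor:sat}. We do not determine whether graphs outside the scope of DE can improve on the constant $6/\pi^2$. By Theorem~\ref{th:mp}, they can gain at most a factor of $1.69$.

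The proofs borrow several ideas. The LP converse is a short deduction from McMullen's upper bound theorem \cite{mcm70} and Gale's evenness condition \cite{gal63}. The matching construction combines Vandermonde matrices, the M\"obius-function method of Lindstr\"om for coin weighing \cite{lin71} (see also \cite{bsh09}), and the expander decoder of Xu and Hassibi \cite{xu07}. The proof of Theorem~\ref{th:mp} reveals a random sample of the signal, in the spirit of \cite{mon08}. The converse part of Theorem~\ref{th:de} is related to lower bounds for group testing based on disguised items \cite{coj21}.

Section~\ref{sec:cb} defines the decoders and their optimal thresholds. Sections~\ref{sec:lp}, \ref{sec:mp}, and \ref{sec:sc} prove the three theorems. Section~\ref{sec:gap} treats the area threshold, Section~\ref{sec:cs} places the results within CS, and Section~\ref{sec:end} concludes.

\section{Counter Braids}\label{sec:cb}

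A single-layer CB is a bipartite graph with a set $\F=[n]$ of flow nodes and $m$ counter nodes. We write $\Gamma(\cdot)$ for neighborhoods and $A\in\{0,1\}^{m\times n}$ for the incidence matrix. The minimum flow size is subtracted from all flows, and the counters do not overflow. The flows thus form a vector $x\in\mathbb{R}^n_{\ge0}$, and the counters hold $y=Ax$. The support $S$ of $x$ contains each flow independently with probability $\epsilon\in(0,1)$. The nonzero entries are arbitrary and may be integers.

\subsection{Message Passing Decoder}

The decoder of \cite{lu08} starts from $\ell_{\ff\to\cc}=0$. One \emph{round}, which comprises two of its iterations, computes
\begin{align*}
u_{\cc\to\ff}&=y_\cc-\sum_{\ff'\in\Gamma(\cc)\setminus\ff}\ell_{\ff'\to\cc},\\
u_{\ff\to\cc}&=\min_{\cc'\in\Gamma(\ff)\setminus\cc}u_{\cc'\to\ff},\\
\ell_{\cc\to\ff}&=\max\Bigl\{0,\;y_\cc-\sum_{\ff'\in\Gamma(\cc)\setminus\ff}u_{\ff'\to\cc}\Bigr\},\\
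\ell_{\ff\to\cc}&=\max_{\cc'\in\Gamma(\ff)\setminus\cc}\ell_{\cc'\to\ff},
\end{align*}
in this order. An empty minimum is $\infty$ and an empty maximum is $0$. Taking the minimum and the maximum over all of $\Gamma(\ff)$ gives the estimates $u_\ff$ and $\ell_\ff$. Flow $\ff$ is \emph{resolved} if $u_\ff=\ell_\ff$.

By induction, every $u$ on an edge at $\ff$ is an upper bound on $x'_\ff$, and every $\ell$ is a lower bound, for \emph{each} real solution $x'\ge0$ of $Ax'=y$. Call a message \emph{exact} if it equals $x_\ff$. A lower bound on a flow outside $S$ is always exact. In all other cases, the following rules hold.
\begin{itemize}
\item A message leaving a counter is exact if and only if all the messages used to compute it are exact.
\item A message leaving a flow is exact if and only if at least one of the messages used to compute it is exact.
\end{itemize}
In particular, the set of resolved flows depends on $x$ only through $S$.

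\subsection{Density Evolution}

For any graph, set $p^{(0)}_{\ff\to\cc}=\epsilon$ and
\begin{align}
q^{(t)}_{\ff\to\cc}&=\prod_{\cc'\in\Gamma(\ff)\setminus\cc}\Bigl[1-\prod_{\ff'\in\Gamma(\cc')\setminus\ff}\bigl(1-p^{(t-1)}_{\ff'\to\cc'}\bigr)\Bigr],\label{eq:q}\\
p^{(t)}_{\ff\to\cc}&=\epsilon\prod_{\cc'\in\Gamma(\ff)\setminus\cc}\Bigl[1-\prod_{\ff'\in\Gamma(\cc')\setminus\ff}\bigl(1-q^{(t)}_{\ff'\to\cc'}\bigr)\Bigr].\label{eq:p}
\end{align}
Define $q^{(t)}_\ff$ and $p^{(t)}_\ff$ in the same way, with the outer products over all of $\Gamma(\ff)$. Suppose that the ball of radius $4t$ around $\ff$ is a tree. Then the rules above show that $q^{(t)}_\ff$ and $p^{(t)}_\ff$ are the probabilities that $u_\ff$ and $\ell_\ff$, respectively, are inexact after round $t$. Therefore,
\begin{equation}\label{eq:unres}
p^{(t)}_\ff\le\Pr(\ff\text{ is unresolved after round }t)\le p^{(t)}_\ff+q^{(t)}_\ff .
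\end{equation}

\subsection{Linear Programming Decoder}

The LP decoder outputs a real solution $x'\ge0$ of $Ax'=y$. It is certain to succeed exactly when $x$ is the only such solution. Since $x+\theta v\ge0$ for small $\theta>0$ whenever $v\ge0$ outside $S$, uniqueness is equivalent to the following property, which makes sense for any real matrix $A$.

\begin{definition}
A set $S$ is \emph{identifiable} for $A$ if no nonzero vector $v$ satisfies $Av=0$ and $v_i\ge0$ for all $i\notin S$.
\end{definition}

\subsection{Optimal Thresholds}

The \emph{rate} of a sequence of graphs with $n\to\infty$ is $\limsup m/n$. The sequence is \emph{locally tree-like} if, for every radius, the ball around all but $o(n)$ of the flows is a tree.

\begin{definition}
A sequence of graphs is
\begin{itemize}
\item \emph{LP-reliable} if $\Pr(S\text{ is identifiable})\to1$;
\item \emph{MP-reliable} if the expected fraction of flows that are never resolved tends to zero;
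\item \emph{DE-reliable} if it is locally tree-like and the expected fraction of flows unresolved after round $t$ tends to zero when first $n\to\infty$ and then $t\to\infty$.
\end{itemize}
The infima of the rates of such sequences are denoted by $\bLP(\epsilon)$, $\bMP(\epsilon)$, and $\bDE(\epsilon)$, respectively.
\end{definition}

Clearly, $\bMP\le\bDE$. The last notion is the one behind the MP thresholds in \cite{lu08b,ros16}. It covers irregular, protograph, and multi-edge-type ensembles with any coupling, because an ensemble whose DE converges to zero contains a DE-reliable sequence, by Markov's inequality.

\subsection{A Note on Notation}

Logarithms are natural, $H$ is entropy, and $h$ is the binary entropy function. We write $\Lambda=\ln(1/\epsilon)$. Asymptotic notation involving $\Lambda$ refers to $\epsilon\to0$.

\section{Optimal Threshold of Linear Programming}\label{sec:lp}

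\begin{theorem}\label{th:lp}
For every $\epsilon\in(0,1)$, we have $\bLP(\epsilon)=\beta_0=2\epsilon/(1+\epsilon)$. More precisely, the following hold for a constant $c>0$ depending on $\beta$ and $\epsilon$.
\begin{enumerate}
\item[(a)] If $\beta<\beta_0$ and $n$ is large, then for every real matrix with $n$ columns and at most $\beta n$ rows, $S$ is identifiable with probability at most $e^{-cn}$.
\item[(b)] If $\beta>\beta_0$, there is a sequence of CBs with bounded degrees and $m\le\beta n$ such that, with probability at least $1-e^{-cn}$, $S$ is identifiable and $x$ is recovered in $O(n)$ arithmetic operations.
\end{enumerate}
\end{theorem}

Both parts rest on one statistic. A \emph{run} of $T\subseteq[n]$ is a maximal interval of integers contained in $T$. Let $\kappa(T)$ be $|T|$ plus the number of runs of odd length.

\begin{lemma}\label{lem:runs}
For fixed $\epsilon$, we have $\E\kappa(S)=\beta_0n+O(1)$, and
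\[
\Pr\bigl(|\kappa(S)-\E\kappa(S)|\ge\delta n\bigr)\le2e^{-\delta^2n/2}.
\]
\end{lemma}

\begin{IEEEproof}
Away from the ends, a run of length $j$ starts at a given position with probability $(1-\epsilon)^2\epsilon^j$. Moreover,
\[
\epsilon+\sum_{j\text{ odd}}(1-\epsilon)^2\epsilon^j=\epsilon+\frac{\epsilon(1-\epsilon)}{1+\epsilon}=\beta_0 .
\]
The quantity $\kappa$ is the sum of the run lengths, each rounded up to an even number. Adding one element thus changes it by $0$ or $2$, and McDiarmid's inequality applies.
\end{IEEEproof}

\subsection{Converse}

For $n>d\ge2$, the cyclic polytope $C(n,d)$ is the convex hull of the points $(i,i^2,\dots,i^d)$, $i\in[n]$. All its proper faces are simplices. The upper bound theorem \cite{mcm70} states that a $d$-dimensional polytope with at most $n$ vertices has, in each dimension, no more faces than $C(n,d)$.

\begin{IEEEproof}[Proof of Theorem~\ref{th:lp}(a)]
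Let $a_1,\dots,a_n$ be the columns of the matrix, and let $\Pi$ be their convex hull, of dimension $d\le m<n-1$. Let $T\neq\emptyset$ be identifiable. Then the points $a_i$, $i\in T$, are linearly independent, and their barycenter has only one representation as a convex combination of the columns.

The barycenter lies in the relative interior of some face $\Phi$ of $\Pi$. It is therefore a strictly positive combination of all columns in $\Phi$, and so $T=\{i:a_i\in\Phi\}$. Hence $\Phi$ has dimension $|T|-1$, it determines $T$, and it is proper because $|T|<n$. If $d\le1$, this gives $|T|\le1$ and $\kappa(T)\le2$. If $d\ge2$, the number of identifiable sets of size $j$ is at most the number of proper faces of $C(n,d)$ with $j$ vertices.

Let $T'$ index the vertices of a proper face of $C(n,d)$. A supporting hyperplane gives a polynomial of degree at most $d$ that vanishes on $T'$ and is positive on $[n]\setminus T'$. Consider a run of $T'$ that contains neither $1$ nor $n$. The polynomial is positive at the two neighboring integers, so it has an even number of roots between them, counted with multiplicity. Summing over the runs gives $\kappa(T')\le d+2$.

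Sets of equal size are equally likely. Therefore,
\[
\Pr(S\text{ is identifiable})\le\Pr(\kappa(S)\le m+2),
\]
and Lemma~\ref{lem:runs} completes the proof.
\end{IEEEproof}

\subsection{Three Building Blocks}

The first block is the classical Vandermonde measurement (cf.\ \cite{dt05}). Let $V$ be the $r\times B$ matrix with entries $i^e$, for $0\le e<r$ and $1\le i\le B$.

\begin{lemma}\label{lem:vand}
If $T\subseteq[B]$ and $\kappa(T)<r$, then $T$ is identifiable for $V$.
\end{lemma}

\begin{IEEEproof}
Take the monic polynomial $Q$ with a root at each element of $T$, doubled at the first element of each odd run. It has degree $\kappa(T)<r$, and it is positive on $[B]\setminus T$ because each run contributes an even number of roots. Let $Vv=0$ with $v\ge0$ outside $T$. Then $\sum_iQ(i)v_i=0$, so $v$ vanishes outside $T$. Fewer than $r$ columns of $V$ are linearly independent, so $v=0$.
\end{IEEEproof}

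The second block, which follows \cite{lin71}, produces integer weights from zeros and ones. For a real function $\varphi$ on the subsets of $[\nu]$, define
\[
\widehat\varphi(b)=\sum_{z\subseteq b}(-1)^{|b\setminus z|}\varphi(z).
\]

\begin{lemma}\label{lem:mob}
For every nonempty $a\subseteq[\nu]$ and every integer $0\le\omega\le2^{|a|-1}$, there is a $\{0,1\}$-valued function $\varphi_{a,\omega}$ such that $\widehat\varphi_{a,\omega}(a)=\omega$, and $\widehat\varphi_{a,\omega}(b)=0$ for all $b\not\subseteq a$.
\end{lemma}

\begin{IEEEproof}
Choose $\omega$ subsets of $a$ whose sizes have the parity of $|a|$. Let $\varphi_{a,\omega}(z)=1$ exactly when $z\cap a$ is one of them. For $b=a$, each chosen subset contributes $+1$. If $j\in b\setminus a$, the terms of $z$ and $z\cup\{j\}$ cancel for every $z\subseteq b\setminus\{j\}$.
\end{IEEEproof}

The third block repairs a small number of errors.

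\begin{lemma}\label{lem:exp}
For every $\delta>0$ there is an $\alpha>0$ with the following property. For all large $N$, there is a graph with $N$ flows, at most $\delta N$ counters, and degrees bounded in terms of $\delta$, such that every real vector with at most $\alpha N$ nonzero entries is recovered from its counters in $O(N)$ arithmetic operations. In particular, no such nonzero vector lies in the kernel.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:exp}.
\end{IEEEproof}

\subsection{Construction}

\begin{IEEEproof}[Proof of Theorem~\ref{th:lp}(b)]
Fix a small $\delta>0$ and take $\alpha$ from Lemma~\ref{lem:exp}. The flows are divided into \emph{blocks} of length $B$. Put $r=\lceil(\beta_0+\delta)B\rceil$, and call a block \emph{good} if its support $T$ satisfies $\kappa(T)<r$. By Lemma~\ref{lem:runs}, we can fix $B\ge1/\delta$ so that a block fails to be good with probability at most $\alpha/2$. Next, fix $\nu$ so large that
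\[
\A=\{a\subseteq[\nu]:2^{|a|-1}\ge B^{r-1}\}
\]
has at least $(1-\delta)2^\nu$ members.

A \emph{module} has one block for each $a\in\A$, and one counter $(e,z)$ for each $0\le e<r$ and $z\subseteq[\nu]$. Flow $i$ of block $a$ is joined to counter $(e,z)$ if and only if $\varphi_{a,i^e}(z)=1$. Let $v=(v_{a,i})$ be any real vector on the flows of a module, and let $y_e(z)$ be the resulting counter values. By Lemma~\ref{lem:mob}, for $a\in\A$,
\begin{equation}\label{eq:tri}
\widehat y_e(a)=\sum_{i=1}^Bi^ev_{a,i}+\sum_{a'\supsetneq a}\,\sum_{i=1}^B\widehat\varphi_{a',i^e}(a)\,v_{a',i}.
\end{equation}
Thus, once the blocks with larger labels are known, the counters yield $Vv_a$.

The CB consists of $M$ disjoint modules, where $M\to\infty$. For each $a\in\A$, the $MB$ flows in blocks with label $a$ form \emph{class} $a$. We attach a graph from Lemma~\ref{lem:exp} to each class. All degrees are bounded independently of $M$, and
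\[
\frac mn\le\frac{r2^\nu}{B|\A|}+\delta\le\frac{\beta_0+2\delta}{1-\delta}+\delta ,
\]
which is at most $\beta$ for small $\delta$. By Hoeffding's inequality, with probability at least $1-|\A|e^{-\alpha^2M/2}$, every class has at most $\alpha M$ blocks that are not good. Assume that this is the case.

Let $Av=0$ with $v\ge0$ outside $S$. We go through the classes in order of decreasing $|a|$. If $v$ vanishes on all earlier classes, then \eqref{eq:tri} gives $Vv_a=0$ in every module. By Lemma~\ref{lem:vand}, $v$ vanishes on the good blocks of class $a$. It therefore has at most $\alpha MB$ nonzero entries in that class, and Lemma~\ref{lem:exp} shows that it has none. Hence $v=0$, and $S$ is identifiable.

The decoder follows the same order. For each block of class $a$, it obtains $Vx_a$ from \eqref{eq:tri} and finds a nonnegative solution of this system of fixed size. The result is correct on every good block. The error vector of the class has at most $\alpha MB$ nonzero entries, and its values at the attached counters can be computed. Lemma~\ref{lem:exp} then corrects it. The total number of operations is $O(n)$.
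\end{IEEEproof}

\section{Message Passing on an Arbitrary Graph}\label{sec:mp}

The next theorem makes no assumption on the degrees, the cycles, or the number of rounds.

\begin{theorem}\label{th:mp}
The rate $\beta$ of every MP-reliable sequence satisfies $\beta\ge\beta_0(\epsilon)$ and
\begin{equation}\label{eq:ent}
\frac{\epsilon\Lambda}{2}\le2\beta\ln2+\epsilon+\epsilon\ln\Bigl(1+\frac\beta\epsilon\Bigr).
\end{equation}
Consequently,
\[
\bMP(\epsilon)\ge\frac{\epsilon\Lambda}{4\ln2}-O(\epsilon\ln\Lambda).
\]
\end{theorem}

The idea behind \eqref{eq:ent} is that a counter helps to locate zero flows only once all its nonzero flows have been found. We show that this moment can be described with two bits per counter on average, although the counter value may carry many more.

\subsection{Peeling Process}

We use an auxiliary process that has access to $S$. Its state is an ordered list $P\subseteq S$ of \emph{peeled} flows, initially empty. A counter $\cc$ is \emph{free} if $\Gamma(\cc)\cap S\subseteq P$. Let $D$ be the set of flows that are neither in $P$ nor adjacent to a free counter. Note that $S\setminus P\subseteq D$, and that $D$ shrinks as $P$ grows.

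A counter $\cc$ is \emph{ready} if $\Gamma(\cc)\cap D$ is nonempty and contained in $S$. In each step, the process chooses the ready counter of smallest index and appends the flows of $\Gamma(\cc)\cap D$ to $P$, in order of index. It stops when no counter is ready. Each counter is chosen at most once. Let $R=S\setminus P$ at the end.

\begin{lemma}\label{lem:peel}
The MP decoder never resolves a flow in $R$.
\end{lemma}

\begin{IEEEproof}
Let $W=D\setminus S$ at the end. A counter adjacent to $W$ is not free, so it is adjacent to $R$. A counter adjacent to $R$ is not ready, so it is adjacent to $W$. The initial lower bounds on $R$ are inexact. If all lower bounds sent by $R$ are inexact, then so are all upper bounds received or sent by $W$. In turn, all lower bounds received or sent by $R$ are then inexact. The claim follows by induction on the rounds.
\end{IEEEproof}

Failure sets of this kind are studied in \cite{yak20}.

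\subsection{A Short Description of the Support}

Order $S$ by taking the final list $P$, followed by $R$ in order of index. This order is a function of $S$. Let $S_0$ contain each element of $S$ independently with probability $1/2$. For each counter $\cc$, we define two integers.
\begin{itemize}
\item $g_\cc$ is the number of elements of $\Gamma(\cc)\cap S$ that come after the last element of $\Gamma(\cc)\cap S_0$. If $\Gamma(\cc)\cap S_0$ is empty, then $g_\cc=|\Gamma(\cc)\cap S|$.
\item $j_\cc$ is the number of flows appended when $\cc$ is chosen, and $j_\cc=0$ if $\cc$ is never chosen.
\end{itemize}

\begin{lemma}\label{lem:desc}
The set $S$ is determined by $S_0$, $R$, and the integers $g_\cc$ and $j_\cc$.
\end{lemma}

\begin{IEEEproof}
We reproduce the peeling process step by step. Suppose that the current list $P$ is known. It is an initial segment of $S$. Hence $\cc$ is free if and only if $\Gamma(\cc)\cap S_0\subseteq P$ and exactly $g_\cc$ elements of $\Gamma(\cc)\cap P$ come after all elements of $\Gamma(\cc)\cap S_0$. So $D$ is known.

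Call $\cc$ a \emph{candidate} if $|\Gamma(\cc)\cap D|=j_\cc>0$. A candidate has not been chosen yet, since its intersection with $D$ would otherwise be empty. It will be chosen at a time when this intersection has size $j_\cc$. Since $D$ only shrinks, the intersection at that time equals the present one. Thus every candidate is ready now.

Conversely, the counter that the process chooses next is a candidate. It is therefore the candidate of smallest index, and the process has stopped if there is no candidate. This determines the final list $P$, and $S=P\cup R$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:mp}]
Suppose first that $\beta+\delta<\beta_0$ for some $\delta>0$. Append to $A$ a Vandermonde matrix with $\lceil\delta n\rceil$ rows. With probability tending to one, at most $\delta n$ flows are never resolved. Every nonnegative solution agrees with $x$ on the resolved flows, and the added rows then force agreement everywhere. So $S$ is identifiable for the enlarged matrix, contrary to Theorem~\ref{th:lp}(a). Hence $\beta\ge\beta_0$.

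We turn to \eqref{eq:ent}. By Lemma~\ref{lem:desc},
\begin{equation}\label{eq:chain}
H(S\mid S_0)\le\sum_\cc H(g_\cc)+\sum_\cc H(j_\cc)+H(R).
\end{equation}
A flow outside $S_0$ lies in $S$ with conditional probability $\epsilon/(2-\epsilon)$, independently of the other flows. Therefore,
\[
H(S\mid S_0)=n\Bigl(1-\frac\epsilon2\Bigr)h\Bigl(\frac{\epsilon}{2-\epsilon}\Bigr)\ge\frac{n\epsilon\Lambda}{2}.
\]

A nonnegative integer random variable with mean $\mu$ has entropy at most
\[
G(\mu)=\ln(1+\mu)+\mu\ln(1+1/\mu),
\]
and $G$ is increasing and concave. Given $S$, the event $g_\cc\ge i$ requires the last $i$ elements of $\Gamma(\cc)\cap S$ to lie outside $S_0$. Its probability is at most $2^{-i}$. So $\E g_\cc\le1$ and $H(g_\cc)\le G(1)=2\ln2$.

Next, $\sum_\cc j_\cc\le|S|$, which gives
\[
\sum_\cc H(j_\cc)\le mG\Bigl(\frac{\epsilon n}{m}\Bigr)\le\epsilon n+\epsilon n\ln\Bigl(1+\frac{m}{\epsilon n}\Bigr).
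\]
Finally, $\E|R|=o(n)$ by Lemma~\ref{lem:peel}, so $H(R)\le nh(\E|R|/n)=o(n)$.

Substituting these bounds in \eqref{eq:chain} proves \eqref{eq:ent}. For the last assertion, we may assume that $\beta\le\epsilon\Lambda$. The last two terms of \eqref{eq:ent} are then $O(\epsilon\ln\Lambda)$.
\end{IEEEproof}

\section{Optimal Spatially-Coupled Counter Braids}\label{sec:sc}

For ensembles described by DE, the leading constant can be found exactly.

\begin{theorem}\label{th:de}
As $\epsilon\to0$,
\[
\bDE(\epsilon)=\frac{6}{\pi^2}\,\epsilon\Lambda+O(\epsilon\ln\Lambda).
\]
The upper bound is attained by a coupled chain with flow degree $\lceil\Lambda^2\rceil$.
\end{theorem}

The constant comes from the decreasing function $\psi(\xi)=-\ln(1-e^{-\xi})$, which satisfies
\begin{equation}\label{eq:zeta}
\int_0^\infty\psi(\xi)\,d\xi=\sum_{j\ge1}\frac1{j^2}=\frac{\pi^2}{6}.
\end{equation}
Throughout this section, $\epsilon$ is sufficiently small.

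\subsection{A Lower Bound for Every Ensemble}

We show that a graph with too few counters contains a large set of flows on which DE makes almost no progress. Set
\[
p_0=\epsilon(1-1/\Lambda),\qquad q_0=\epsilon\Lambda^4<1 .
\]

\begin{lemma}\label{lem:core}
Every graph has a set $\mathcal V\subseteq\F$ with
\begin{equation}\label{eq:core}
n-|\mathcal V|\le m\left[\frac{2\Lambda}{q_0}+\frac{\pi^2}{6p_0\ln(1/q_0)}\right]
\end{equation}
such that $p^{(t)}_\ff\ge p_0$ for all $\ff\in\mathcal V$ and all $t\ge1$.
\end{lemma}

\begin{IEEEproof}
For a set $\mathcal V$ of flows, let $d_\cc=|\Gamma(\cc)\cap\mathcal V|-1$. For $\ff\in\mathcal V$, define
\[
\sigma_1(\ff)=\sum_{\cc\in\Gamma(\ff)}e^{-q_0d_\cc},\qquad
\sigma_2(\ff)=\sum_{\substack{\cc\in\Gamma(\ff)\\ d_\cc\ge1}}\psi(p_0d_\cc).
\]
Start from $\mathcal V=\F$. As long as some $\ff\in\mathcal V$ has $\sigma_1(\ff)>1/\Lambda$ or $\sigma_2(\ff)>\ln(1/q_0)$, delete one such flow.

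Evaluate the two scores of each deleted flow just before its deletion. A given counter contributes at most once for each value of $d_\cc$. Thus the scores $\sigma_1$ of the deleted flows sum to at most
\[
m\sum_{d\ge0}e^{-q_0d}\le\frac{2m}{q_0}.
\]
By \eqref{eq:zeta}, their scores $\sigma_2$ sum to at most
\[
m\sum_{d\ge1}\psi(p_0d)\le\frac{m\pi^2}{6p_0}.
\]
This proves \eqref{eq:core} for the final set $\mathcal V$.

For $\ff$ in this set, $\sigma_1(\ff)<1$, so $d_\cc\ge1$ for all $\cc\in\Gamma(\ff)$. Suppose that $p^{(t-1)}_{\ff\to\cc}\ge p_0$ on all edges at $\mathcal V$, as is true for $t=1$. Then \eqref{eq:q} gives, on these edges,
\[
q^{(t)}_{\ff\to\cc}\ge\prod_{\cc'\in\Gamma(\ff)}\bigl(1-e^{-p_0d_{\cc'}}\bigr)=e^{-\sigma_2(\ff)}\ge q_0 .
\]
By \eqref{eq:p}, it follows that
\begin{align*}
p^{(t)}_{\ff\to\cc}\ge p^{(t)}_\ff&\ge\epsilon\prod_{\cc'\in\Gamma(\ff)}\bigl(1-e^{-q_0d_{\cc'}}\bigr)\\
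&\ge\epsilon\bigl(1-\sigma_1(\ff)\bigr)\ge p_0 .
\end{align*}
Induction on $t$ completes the proof.
\end{IEEEproof}

\subsection{The Coupled Chain}

We use the protograph chain known from coding theory \cite{len10,kud11}. Its base graph has $s$ flows at each of the positions $1,\dots,N$, and one counter at each of the positions $1,\dots,N+w-1$. Every flow at position $i$ is joined to the counters $i,\dots,i+w-1$. Unlike in the ensemble of \cite{ros16}, the edges are not spread at random over the window.

Take $w=\lceil\Lambda^2\rceil$, and let $s$ be the largest integer such that
\begin{equation}\label{eq:Delta}
\Delta\triangleq-s\ln(1-\epsilon)\le\frac{\pi^2}{6(\Lambda+8\ln\Lambda)}.
\end{equation}
Then $\Delta\sim\pi^2/(6\Lambda)$ and
\begin{equation}\label{eq:s}
\frac1s=\frac{6}{\pi^2}\,\epsilon\Lambda+O(\epsilon\ln\Lambda).
\end{equation}

\begin{lemma}\label{lem:chain}
For all small $\epsilon$ and every $N$, the recursion \eqref{eq:q}--\eqref{eq:p} on this base graph converges to zero.
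\end{lemma}

\begin{IEEEproof}
The recursion is monotone and $p^{(1)}\le p^{(0)}$. It therefore decreases to a fixed point $(p,q)$, with $p\le\epsilon$ on all edges. Define
\[
q_1=\prod_{j=3}^{w+1}\bigl(1-e^{-j\Delta}\bigr).
\]
We have $\psi(\xi)\le\ln(1+1/\xi)$ for all $\xi>0$, and $\psi(\xi)\le2e^{-\xi}$ for $\xi\ge1$. Together with \eqref{eq:zeta} and $w\Delta\sim\pi^2\Lambda/6$, this gives
\[
\ln\frac1{q_1}\ge\frac1\Delta\int_{3\Delta}^{(w+2)\Delta}\psi(\xi)\,d\xi\ge\frac{\pi^2}{6\Delta}-3\ln\Lambda-O(1).
\]
By \eqref{eq:Delta}, $q_1=O(\epsilon\Lambda^{-5})$. Hence, for small $\epsilon$,
\begin{equation}\label{eq:small}
w^2sq_1\le1 .
\end{equation}

We claim that every flow $\ff$ at position $i$ satisfies
\begin{enumerate}
\item[(i)] $q_{\ff\to\cc}\le q_1$ for all its counters $\cc$, and
\item[(ii)] $p_{\ff\to\cc}\le\epsilon/w$ for all its counters $\cc$ other than counter $i$.
\end{enumerate}
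Assume that this holds at all positions before $i$, and let $0\le j<w$. Counter $i+j$ has at most $ws$ neighbors at those positions, and each of them sends $p\le\epsilon/w$. It has at most $(j+1)s$ further neighbors. Its factor in \eqref{eq:q} is therefore at most
\[
1-(1-\epsilon/w)^{ws}(1-\epsilon)^{(j+1)s}\le1-e^{-(j+2)\Delta}.
\]
The product in \eqref{eq:q} omits one value of $j$. The resulting bound is largest when $j=0$ is omitted, which gives (i).

All neighbors of counter $i$ lie at positions up to $i$, so they satisfy (i). The factor of this counter in \eqref{eq:p} is thus at most $wsq_1$, which is at most $1/w$ by \eqref{eq:small}. This gives (ii) and proves the claim.

Let $z=ws\max q_{\ff\to\cc}$, so that $z\le1/w$. By \eqref{eq:p}, every $p_{\ff\to\cc}$ is at most $\epsilon z^{w-1}$. Keeping a single factor in \eqref{eq:q}, we obtain $z\le(ws)^2\epsilon z^{w-1}$. If $z>0$, then, since $s\le1/\epsilon$,
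\[
1\le(ws)^2\epsilon\,w^{2-w}\le w^{4-w}/\epsilon .
\]
This is false for small $\epsilon$, because $w\ge\Lambda^2$. Hence $q=0$, and so $p=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:de}]
Consider a locally tree-like sequence whose rate is less than the reciprocal of the bracket in \eqref{eq:core}. By Lemma~\ref{lem:core}, $|\mathcal V|\ge cn$ for some $c>0$ and all large $n$. By \eqref{eq:unres}, for every fixed $t$, the expected fraction of unresolved flows is at least $cp_0-o(1)$. So the sequence is not DE-reliable. The bracket equals
\[
\frac{\pi^2}{6\epsilon\Lambda}\Bigl(1+O\Bigl(\frac{\ln\Lambda}{\Lambda}\Bigr)\Bigr),
\]
which proves the lower bound.

For the upper bound, fix $N$ and take a locally tree-like sequence of lifts of the base graph. Random lifts of growing order provide one. The recursion \eqref{eq:q}--\eqref{eq:p} on a lift is the same as on the base graph. By Lemma~\ref{lem:chain} and \eqref{eq:unres}, the sequence is DE-reliable. Its rate is $(N+w-1)/(Ns)$, and letting $N\to\infty$ gives $\bDE\le1/s$. Now use \eqref{eq:s}.
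\end{IEEEproof}

\section{Discussion on the Gap to the Area Threshold}\label{sec:gap}

For the ensemble with flow degree $k$ and Poisson counter degrees of mean $\gamma=k/\beta$, the potential function of \cite{ros16} is
\begin{align*}
U(\xi)&=\xi g(\xi)-\int_0^\xi g(z)\,dz-\frac\epsilon k\,g(\xi)^k,\\
g(\xi)&=1-\exp\bigl(-\gamma(1-e^{-\gamma\xi})^{k-1}\bigr).
\end{align*}
Let $\bar\beta_k(\epsilon)$ be the infimum of the values of $\beta$ for which $U>0$ on $(0,1]$. This is the potential threshold, expressed in terms of $\beta$. By \cite[Th.~2]{ros16}, it is also the area threshold.

\begin{corollary}\label{cor:sat}
If $\bar\beta_k(\epsilon)<2\epsilon/(1+\epsilon)$, then no coupling, and indeed no choice of graphs, brings the MP threshold to $\bar\beta_k(\epsilon)$. For every $\epsilon$, this condition holds for all sufficiently large $k$.
\end{corollary}

\begin{IEEEproof}
The first statement follows from Theorem~\ref{th:mp}. For the second, Appendix~\ref{app:pot} shows that $\bar\beta_k(\epsilon)\to0$ as $k\to\infty$.
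\end{IEEEproof}

The condition also holds in the example simulated in \cite{ros16}, where $k=6$ and $\epsilon=2^{-3/2}$. The area threshold computed there is $0.43$, and the coupled MP threshold is $0.57$. Our lower bound is $\beta_0=0.522$. Thus, most of the observed gap is present on every graph. For these parameters, the modified recursion of \cite[Sec.~VIII]{ros16}, which does saturate, cannot describe MP decoding on any CB of the nominal rate.

Nor can coupling raise MP decoding to the optimal LP performance. By Theorems~\ref{th:lp}--\ref{th:de}, the ratio $\bMP/\bLP$ grows as $\Theta(\Lambda)$ when $\epsilon\to0$. The situation is different when $\epsilon\to1$. The bound $\sqrt\epsilon$ of \cite{lu08b} and Theorem~\ref{th:mp} then give
\[
\bMP(\epsilon)=1-\frac{1-\epsilon}{2}+O\bigl((1-\epsilon)^2\bigr),
\]
which agrees with $\bLP$ to first order.

\section{Connection With Compressed Sensing}\label{sec:cs}

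In the language of CS, $\epsilon$ is the sparsity ratio and $\beta$ is the undersampling ratio. Table~\ref{tab} compares the thresholds in the sparse regime.

\begin{table}[t]
\caption{Leading Terms of the Thresholds as $\epsilon\to0$}
\label{tab}
\centering
\begin{tabular}{lll}
\hline
Matrix & Decoder & Threshold\\
\hline
Uncoupled CB \cite{lu08b} & MP & $2.08\,\epsilon\Lambda$\\
Gaussian \cite{dt09,dt10} & $\ell_1$ & $2\epsilon\Lambda$\\
Best CB ensemble (Th.~\ref{th:de}) & MP & $0.608\,\epsilon\Lambda$\\
Any CB (Th.~\ref{th:mp}) & MP & $\ge0.360\,\epsilon\Lambda$\\
Best CB, best real matrix (Th.~\ref{th:lp}) & LP or $\ell_1$ & $2\epsilon$\\
\hline
\end{tabular}
\end{table}

If $x$ is the unique minimizer of the $\ell_1$ norm among nonnegative solutions, then $S$ is identifiable once an all-ones row is appended to $A$. Conversely, identifiability makes $x$ the only feasible point. So Theorem~\ref{th:lp} gives the best phase transition that nonnegative $\ell_1$ minimization can have with any matrix. It also shows that restricting the matrix to zeros and ones, with a bounded number of ones in each row and column, costs nothing. Theorem~\ref{th:de} confirms the numerical observation of \cite{ros16} that coupled CBs can beat the Donoho--Tanner threshold in the sparse regime, and it gives the largest asymptotic gain within the scope of DE.

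These results concern exact recovery from noiseless counters. The degrees in Theorem~\ref{th:lp}(b) grow very quickly as $\beta$ approaches $\beta_0$, and we make no claim of robustness to noise. The converses do not apply to decoders that use integrality or the distribution of the nonzero entries, such as the integer program of \cite{ros16} or the algorithms of \cite{djm13,tan24,hah22,zha12}.

\section{Conclusion}\label{sec:end}

We determined the optimal LP threshold of CBs for every sparsity ratio, and showed that bounded-degree graphs match the best real matrices. For the MP decoder, we found the order of the optimal threshold over all graphs as $\epsilon\to0$. We also found its leading constant $6/\pi^2$ over all ensembles described by DE, together with a coupling that attains it. It follows that the lack of threshold saturation observed in \cite{ros16} cannot be removed by changing the coupling. Two problems remain open: to decide whether the constant $6/\pi^2$ is optimal over all graphs, and to compute $\bMP(\epsilon)$ for a fixed $\epsilon$.

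\appendices

\section{Proof of Lemma~\ref{lem:exp}}\label{app:exp}

We use the existence of constant-degree lossless expanders \cite{cap02}. For every $\delta>0$, there are constants $K$ and $\alpha>0$ with the following property. For all large $N$, there is a graph with $N$ flows of degree $K$ and at most $\delta N/2$ counters, in which every nonempty set of $j\le3\alpha N$ flows has more than $3Kj/4$ neighbors. Splitting a counter into several preserves this property. We may thus assume that there are at most $\delta N$ counters, each of degree at most $\lceil2K/\delta\rceil$.

The decoder is that of \cite{xu07}. It starts from the zero estimate and keeps the residual value of every counter. Whenever more than $K/2$ counters of some flow show the same nonzero residual, it adds this value to the estimate of that flow. Each such step reduces the number of nonzero residuals.

Suppose that the current error has $j$ nonzero entries, with $1\le j\le3\alpha N$. By expansion, more than $Kj/2$ counters are adjacent to exactly one of these entries. Hence more than $Kj/2$ residuals are nonzero, and some flow admits a step.

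Initially, at most $K\alpha N$ residuals are nonzero, and this number never increases. So $j\le3\alpha N$ implies $j<2\alpha N$. One step changes $j$ by at most one, so for large $N$ the bound $j<2\alpha N$ holds throughout. The decoder therefore reaches $j=0$ within $K\alpha N$ steps. Since the degrees are bounded, each step and the update of the list of eligible flows take $O(1)$ operations. \hfill\IEEEQEDopen

\section{The Area Threshold for Large Degrees}\label{app:pot}

Fix $\beta>0$ and let $k\to\infty$, with $\gamma=k/\beta$. Since $g$ is increasing and $g(0)=0$,
\[
U(\xi)=\int_0^{g(\xi)}\bigl(g^{-1}(\zeta)-\epsilon\zeta^{k-1}\bigr)\,d\zeta .
\]
From $g(z)\le\gamma(\gamma z)^{k-1}$, we get $g^{-1}(\zeta)\ge\zeta/\gamma^2$. For large $k$, this exceeds $\zeta^{k-1}$ on $(0,1/2]$. So $U(\xi)>0$ when $0<g(\xi)\le1/2$.

From $g(z)\le\gamma\exp(-(k-1)e^{-\gamma z})$, we get
\[
g^{-1}(1/4)\ge\frac{\beta}{k}\ln\frac{k-1}{\ln(4\gamma)}>\frac4k
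\]
for large $k$. When $g(\xi)>1/2$, it follows that $U(\xi)\ge g^{-1}(1/4)/4-\epsilon/k>0$. Thus $\bar\beta_k(\epsilon)\le\beta$ for all large $k$. \hfill\IEEEQEDopen

\begin{thebibliography}{99}

\bibitem{lu07} Y.~Lu, A.~Montanari, and B.~Prabhakar, ``Detailed network measurements using sparse graph counters: The theory,'' in \emph{Proc. Allerton Conf.}, 2007, arXiv:0710.0658.

\bibitem{lu08} Y.~Lu, A.~Montanari, B.~Prabhakar, S.~Dharmapurikar, and A.~Kabbani, ``Counter braids: A novel counter architecture for per-flow measurement,'' in \emph{Proc. ACM SIGMETRICS}, 2008.

\bibitem{lu08b} Y.~Lu, A.~Montanari, and B.~Prabhakar, ``Counter braids: Asymptotic optimality of the message passing decoding algorithm,'' in \emph{Proc. Allerton Conf.}, 2008.

\bibitem{dt09} D.~L. Donoho and J.~Tanner, ``Counting faces of randomly projected polytopes when the projection radically lowers dimension,'' \emph{J. Amer. Math. Soc.}, vol.~22, 2009.

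\bibitem{dt10} D.~L. Donoho and J.~Tanner, ``Precise undersampling theorems,'' \emph{Proc. IEEE}, vol.~98, 2010.

\bibitem{ber08} R.~Berinde, A.~C. Gilbert, P.~Indyk, H.~Karloff, and M.~J. Strauss, ``Combining geometry and combinatorics: A unified approach to sparse signal recovery,'' in \emph{Proc. Allerton Conf.}, 2008.

\bibitem{cha10} V.~Chandar, D.~Shah, and G.~W. Wornell, ``A simple message-passing algorithm for compressed sensing,'' in \emph{Proc. IEEE ISIT}, 2010.

\bibitem{kha11} M.~A. Khajehnejad, A.~G. Dimakis, W.~Xu, and B.~Hassibi, ``Sparse recovery of nonnegative signals with minimal expansion,'' \emph{IEEE Trans. Signal Process.}, vol.~59, 2011.

\bibitem{dt05} D.~L. Donoho and J.~Tanner, ``Sparse nonnegative solution of underdetermined linear equations by linear programming,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~102, 2005.

\bibitem{len10} M.~Lentmaier, A.~Sridharan, D.~J. Costello, and K.~S. Zigangirov, ``Iterative decoding threshold analysis for LDPC convolutional codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

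\bibitem{kud11} S.~Kudekar, T.~J. Richardson, and R.~L. Urbanke, ``Threshold saturation via spatial coupling: Why convolutional LDPC ensembles perform so well over the BEC,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{yed14} A.~Yedla, Y.-Y. Jian, P.~S. Nguyen, and H.~D. Pfister, ``A simple proof of Maxwell saturation for coupled scalar recursions,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

\bibitem{ros16} E.~Rosnes and A.~Graell i Amat, ``Asymptotic analysis and spatial coupling of counter braids,'' arXiv:1602.06199, 2016.

\bibitem{djm13} D.~L. Donoho, A.~Javanmard, and A.~Montanari, ``Information-theoretically optimal compressed sensing via spatial coupling and approximate message passing,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{tan24} N.~Tan, P.~Pascual Cobo, and R.~Venkataramanan, ``Quantitative group testing and pooled data in the linear regime with sublinear tests,'' arXiv:2408.00385, 2024.

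\bibitem{hah22} M.~Hahn-Klimroth and N.~M\"uller, ``Near optimal efficient decoding from pooled data,'' in \emph{Proc. COLT}, 2022, arXiv:2108.04342.

\bibitem{zha12} F.~Zhang and H.~D. Pfister, ``Verification decoding of high-rate LDPC codes with applications in compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{mcm70} P.~McMullen, ``The maximum numbers of faces of a convex polytope,'' \emph{Mathematika}, vol.~17, 1970.

\bibitem{gal63} D.~Gale, ``Neighborly and cyclic polytopes,'' in \emph{Proc. Sympos. Pure Math.}, vol.~7, 1963.

\bibitem{lin71} B.~Lindstr\"om, ``On M\"obius functions and a problem in combinatorial number theory,'' \emph{Canad. Math. Bull.}, vol.~14, 1971.

\bibitem{bsh09} N.~H. Bshouty, ``Optimal algorithms for the coin weighing problem with a spring scale,'' in \emph{Proc. COLT}, 2009.

\bibitem{xu07} W.~Xu and B.~Hassibi, ``Efficient compressive sensing with deterministic guarantees using expander graphs,'' in \emph{Proc. IEEE ITW}, 2007.

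\bibitem{mon08} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.

\bibitem{coj21} A.~Coja-Oghlan, O.~Gebhard, M.~Hahn-Klimroth, and P.~Loick, ``Optimal group testing,'' \emph{Combin. Probab. Comput.}, vol.~30, 2021.

\bibitem{yak20} Y.~Yakimenka and E.~Rosnes, ``Failure analysis of the interval-passing algorithm for compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{cap02} M.~Capalbo, O.~Reingold, S.~Vadhan, and A.~Wigderson, ``Randomness conductors and constant-degree lossless expanders,'' in \emph{Proc. ACM STOC}, 2002.

\end{thebibliography}

\end{document}
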